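\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the isomorphism problem for provability algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{prob*}{Problem}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Agr}{\mathrm{Agr}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\DA}{\mathfrak{D}}
\newcommand{\B}{\mathcal{B}(\Sigma_1)}

\begin{document}

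\maketitle

\begin{abstract}
The provability algebra of a theory of arithmetic is its Lindenbaum algebra together with the provability operator.
Shavrukov found a sufficient condition for two such algebras to be isomorphic and another for them to be non-isomorphic, leaving the problem of finding an exact condition.
We solve this problem for recursive isomorphism, for all consistent r.e.~extensions of Peano Arithmetic.
For $\Sigma_1$-unsound theories, the height is a complete invariant, even for arbitrary isomorphism.
Two $\Sigma_1$-sound theories have recursively isomorphic algebras if and only if, after a true $\Pi_1$ sentence is added to both, they locally verify that they prove the same Boolean combinations of $\Sigma_1$ sentences.
With two of its quantifiers interchanged, this condition remains necessary for arbitrary isomorphism.
\end{abstract}

\section{Introduction}

Let $T$ be a consistent r.e.~extension of Peano Arithmetic $\PA$.
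The \textit{provability algebra} $\DA_T$, also called the diagonalizable or Magari algebra of $T$ \cite{Mag75}, is the Boolean algebra of sentences modulo $T$-provable equivalence, equipped with the operator $\Box_T$ given by the provability predicate.
The Boolean algebra alone carries no information about $T$: by Pour-El and Kripke \cite{PK67}, any two such algebras are recursively isomorphic.
Shavrukov discovered that the operator changes the situation.
Let $\B$ be the set of Boolean combinations of $\Sigma_1$ sentences.

\begin{thm*}[Shavrukov \cite{Sha93a,Sha97a}]\leavevmode
\begin{enumerate}
\item If $\ZF$ is $\Sigma_1$-sound, then $\DA_{\PA}$ and $\DA_{\ZF}$ are not isomorphic.
\item Two theories that are $\B$-conservative over each other, in a suitably formalized sense, have recursively isomorphic provability algebras.
\end{enumerate}
\end{thm*}

The first clause was extended to elementary equivalence in \cite{Sha97b}, and its method was sharpened by Adamsson \cite{Ada11} and Kolmakov \cite{Kol24}.
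Kolmakov showed, for instance, that for $\Sigma_1$-sound $T$ the algebra with the operator $\Box_T \Box_T$ has no homomorphism onto the algebra with the operator $\Box_T$.
So the isomorphism type is not determined by the set of theorems.
These negative results rest on comparisons of growth rates, the positive one rests on conservativity, and the two kinds of condition do not meet.
This leaves the following problem.

\begin{prob*}[cf.~Beklemishev and Visser \cite{BV06}]
Find necessary and sufficient conditions for the provability algebras of two theories to be isomorphic.
\end{prob*}

We give a complete classification up to recursive isomorphism (Theorem \ref{Main}).
For $\Sigma_1$-unsound theories it is also the classification up to arbitrary isomorphism.
For arbitrary isomorphisms between $\Sigma_1$-sound theories we do not reach an equivalence: our necessary condition and our sufficient condition differ in the order of two quantifiers.

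The starting point is the method by which Kogure and Kurahashi \cite{KK23} control the consequences of local reflection principles, building on the bell of Guaspari and Solovay \cite{GS79}.
Their functions copy proofs until an unwanted consequence of finitely many reflection instances shows up.
Then a bell rings, and the remaining output is arranged to turn that consequence into a contradiction.
We copy the proofs of two theories at once.
The unwanted event is that one theory gains the upper hand in a certain finite game, and after the bell a winning strategy is turned into a refutation of finitely many instances of local reflection.

In Section \ref{sec:pre}, we fix our conventions and state the classification.
In Section \ref{sec:bell}, we introduce the game and carry out the construction with the bell.
In Section \ref{sec:unsound}, we treat $\Sigma_1$-unsound theories.
In Section \ref{sec:sound}, we show that every isomorphism between the algebras of $\Sigma_1$-sound theories is the identity on $\B$ modulo a true $\Pi_1$ sentence.
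From this we extract our condition, and we then prove it sufficient.
None of the results quoted above is used in the proofs.

\section{Preliminaries and background}\label{sec:pre}

We work in the language of first-order arithmetic and identify syntactic objects with their G\"odel numbers.
``True'' means true in the standard model.
A formula that is evidently $\PA$-equivalent to a $\Sigma_1$ or $\Pi_1$ formula is tacitly replaced by that formula.
We use the usual partial truth definitions $\True_{\Sigma_1}$ and $\True_{\B}$, and $\PA$ verifies that their Tarski biconditionals are provable in $\PA$ (see \cite{HP93}).

Write $\True_{\Sigma_1}(x)$ as $\exists y\, \vartheta(x,y)$ with $\vartheta \in \Delta_0$.
A \textit{witness} of a $\Sigma_1$ sentence $\sigma$ is a number $y$ with $\vartheta(\gn{\sigma},y)$.
The $\Sigma_1$ sentence $\sigma \prec \tau$ says that $\sigma$ has a witness $y$ and $\tau$ has none $\leq y$.
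The sentence $\sigma \preccurlyeq \tau$ says the same with $<y$.
Provably in $\PA$, if $\sigma \lor \tau$ holds, then exactly one of $\sigma \preccurlyeq \tau$ and $\tau \prec \sigma$ holds.

\subsection{Provability predicates}

A \textit{theory} is an r.e.~extension $T$ of $\PA$, given together with a formula $\PR_T(x) \equiv \exists y\, \Prf_T(x,y)$, where $\Prf_T \in \Delta_0$, such that:
\begin{itemize}
\item $T \vdash \varphi$ if and only if $\PR_T(\gn{\varphi})$ is true;
\item $\PA$ proves that $\PR_T$ holds of all theorems of $\PA$ and is closed under modus ponens.
\end{itemize}
Canonical provability predicates meet these requirements.
The requirements imply formalized $\Sigma_1$-completeness and L\"ob's theorem.
We write $\Box_T \varphi$ for $\PR_T(\gn{\varphi})$, $\Box_T^n$ for the $n$-fold iterate of $\Box_T$, and $\Box_{T,x}\varphi$ for $\exists y \leq x\, \Prf_T(\gn{\varphi},y)$.
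The theory $T+\psi$, which may be inconsistent, is given by $\Box_{T+\psi,x}\varphi :\equiv \Box_{T,x}(\psi \to \varphi)$.

We need half of the Friedman--Goldfarb--Harrington theorem (cf.~\cite{Vis05}).

\begin{fact}\label{FGH}
Let $\sigma$ be a $\Sigma_1$ sentence and let $\PA \vdash \rho \leftrightarrow (\sigma \preccurlyeq \Box_T \rho)$.
Then $\PA \vdash \sigma \to \Box_T \rho$.
If $T$ is consistent and $\sigma$ is false, then $T \nvdash \rho$.
\end{fact}
\begin{proof}
Provably in $\PA$, $\sigma$ implies $\sigma \preccurlyeq \Box_T\rho$ or $\Box_T \rho \prec \sigma$, and each of these implies $\Box_T\rho$.
If $\sigma$ is false and $T \vdash \rho$, then $\Box_T\rho \prec \sigma$ is true, so $\PA \vdash \neg\rho$.
\end{proof}

\subsection{Provability algebras and local reflection}

We regard an isomorphism $e \colon \DA_T \to \DA_S$ as a map on sentences, by choosing representatives.
It is \textit{recursive} if this map can be chosen recursive.
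In that case $e^{-1}$ is recursive too, by a search for proofs.

The \textit{height} of $T$ is the least $n$ with $T \vdash \Box_T^n \bot$, and is infinite if there is no such $n$.
The local reflection principle $\Rfn(T)$ consists of all sentences $\Box_T\varphi \to \varphi$, and $\Rfn_{\Sigma_1}(T)$ is its restriction to $\Sigma_1$ sentences $\varphi$.
The next proposition is well known (cf.~\cite{Gor86,Sha93b}).
For its first clause we use the counting step of \cite[Theorem 3.1]{KK23}.

\begin{prop}\label{Basic}
Let $T$ be a consistent theory.
\begin{enumerate}
\item $T$ has infinite height if and only if $T+\Rfn(T)$ is consistent.
\item $T$ is $\Sigma_1$-sound if and only if $T \vdash \Box_T\varphi$ implies $T \vdash \varphi$ for all $\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
1. If $T \vdash \Box_T^n\bot$, then $T+\Rfn(T) \vdash \bot$.
Conversely, suppose that $T$ refutes $\bigwedge_{i<k}(\Box_T\varphi_i \to \varphi_i)$.
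For each $X \subseteq \{0,\ldots,k-1\}$, $T$ proves $\bigwedge_{i \in X}\varphi_i \to \bigvee_{i \notin X}\Box_T\varphi_i$, and hence
\[
\bigwedge_{i \in X}\Box_T\varphi_i \to \Box_T\Bigl(\bigwedge_{i \in X}\Box_T\varphi_i \land \bigvee_{i \notin X}\Box_T\varphi_i\Bigr).
\]
Let $c_j$ say that at least $j$ of the sentences $\Box_T\varphi_i$ hold.
Then $T \vdash c_j \to \Box_T c_{j+1}$ for $j \leq k$.
As $c_0$ is $\top$ and $c_{k+1}$ is $\bot$, we get $T \vdash \Box_T^{k+1}\bot$.

2. The forward implication is clear.
For the converse, apply Fact \ref{FGH} to a false $\Sigma_1$ theorem of $T$.
\end{proof}

Thus the height and $\Sigma_1$-soundness are invariants of $\DA_T$.
If $T$ is $\Sigma_1$-sound, then its height is infinite, and $T+\pi$ is $\Sigma_1$-sound for each true $\Pi_1$ sentence $\pi$.
Moreover, all its theorems in $\B$ are true, because every member of $\B$ is equivalent to a conjunction of implications between $\Sigma_1$ sentences.

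\subsection{Local coherence and the classification}

A \textit{pace} is an unbounded primitive recursive function that is $\PA$-provably nondecreasing.
A \textit{description} is a $\Sigma_1$ formula $\delta(x)$ with $\PA \vdash \delta(x) \land \delta(y) \to x=y$.
It need not be satisfied by any natural number.
For a pace $m$, let $\Agr_m^{T,S}(x)$ be the formula
\[
\forall \gamma \in \B\, \bigl(\gamma<m(x) \land (\Box_{T,x}\gamma \lor \Box_{S,x}\gamma) \to \Box_T\gamma \land \Box_S\gamma\bigr).
\]
It says that each small member of $\B$ proved by one of the theories by time $x$ is a theorem of both.

\begin{defn}
Theories $T$ and $S$ \textit{agree at $\delta$ with pace $m$} if both prove $\forall x(\delta(x) \to \Agr_m^{T,S}(x))$.
\begin{itemize}
\item They are \textit{locally coherent} if there is a pace with which they agree at every description.
\item They are \textit{weakly coherent} if for every description there is a pace with which they agree at it.
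\end{itemize}
\end{defn}

For example, $T$ and $S$ are locally coherent if both prove $\forall\gamma \in \B(\Box_T\gamma \leftrightarrow \Box_S\gamma)$.
Our main result is the following.

\begin{thm}\label{Main}
Let $T$ and $S$ be consistent theories.
\begin{enumerate}
\item If exactly one of them is $\Sigma_1$-sound, then $\DA_T$ and $\DA_S$ are not isomorphic.
\item If neither is $\Sigma_1$-sound, then $\DA_T$ and $\DA_S$ are isomorphic if and only if they are recursively isomorphic, if and only if $T$ and $S$ have the same height.
\item If both are $\Sigma_1$-sound, then $\DA_T$ and $\DA_S$ are recursively isomorphic if and only if $T+\pi$ and $S+\pi$ are locally coherent for some true $\Pi_1$ sentence $\pi$.
\item If both are $\Sigma_1$-sound and $\DA_T$ and $\DA_S$ are isomorphic, then $T+\pi$ and $S+\pi$ are weakly coherent for some true $\Pi_1$ sentence $\pi$.
\end{enumerate}
\end{thm}

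Clause 1 is contained in Proposition \ref{Basic}.
Clause 2 is proved in Section \ref{sec:unsound}, and Clauses 3 and 4 in Section \ref{sec:sound}.

\section{Isomorphisms under a false $\Sigma_1$ sentence}\label{sec:bell}

The existence parts of Theorem \ref{Main} rely on the following construction.

\begin{thm}\label{Bell}
Let $T_0$ and $T_1$ be theories of infinite height, and let $\theta$ be a false $\Sigma_1$ sentence.
There exist a false $\Sigma_1$ sentence $\beta$ and a recursive isomorphism $f \colon \DA_{T_0+\beta} \to \DA_{T_1+\beta}$ such that:
\begin{enumerate}
\item $\PA \vdash \theta \to \beta$;
\item $\PA+\neg\beta \vdash \Box_{T_0+\beta}\varphi \leftrightarrow \Box_{T_1+\beta}f(\varphi)$ for every sentence $\varphi$.
\end{enumerate}
\end{thm}

\subsection{A game of claims}

Modal formulas are built from $p_0,p_1,\ldots$ and $\bot$ by $\to$ and $\Box$.
Let $F_s$ be the set of modal formulas with G\"odel number below $s$.
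We may assume that $F_s$ is closed under subformulas and involves only variables $p_l$ with $l<s$.

There are two players, $0$ and $1$.
A pair $(A,i)$ is a \textit{claim} of the formula $A$ by player $i$.
An \textit{$s$-record} is a finite sequence of claims of distinct members of $F_s$.
An \textit{outcome} is a pair $(L,v)$, where $L$ is an $s$-record and $v \in \{0,1\}^s$.
Members of $F_s$ are evaluated in $(L,v)$ as follows: $p_l$ is true if $v(l)=1$, the connectives are classical, and $\Box A$ is true if $A$ occurs in $L$.
Player $i$ is \textit{at fault} in $(L,v)$ if $L$ contains a false claim and the first such claim is made by $i$.
At most one player is at fault.

Fix $s$, a set $W$ of outcomes, and a player $j$ with opponent $i=1-j$.
Consider the game in which $v(0),\ldots,v(s-1)$ are chosen in this order, $v(l)$ being chosen by player $l \bmod 2$.
We say that $j$ \textit{secures $W$ at $L$} if $j$ has a strategy in this game that guarantees $(L,v) \in W$.

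The next notion is defined by recursion on the number of members of $F_s$ missing from $L$.
Player $j$ \textit{forces $W$ from $L$} if $L$ can be extended, by zero or more claims of $j$, to an $s$-record $K$ such that:
\begin{enumerate}
\item[(a)] $j$ secures $W$ at $K$;
\item[(b)] for each $A \in F_s$ missing from $K$, $j$ forces $W$ from $K^\frown(A,i)$.
\end{enumerate}
We call the least such $K$ the \textit{reply} of $j$ to $L$.
All of these notions are primitive recursive, and the next lemma is provable in $\PA$.

\begin{lem}\label{Det}
Let $W_0$ and $W_1$ be complementary sets of outcomes, and let $L$ be an $s$-record.
For some $j<2$, player $j$ forces $W_j$ from $L$.
\end{lem}
\begin{proof}
We use induction on the number of missing formulas.
Since finite games are determined, some $j$ secures $W_j$ at $L$.
If (b) holds for $K=L$ and $W = W_j$, we are done.
Otherwise $j$ does not force $W_j$ from some $L^\frown(A,i)$, where $i = 1-j$.
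By the induction hypothesis, $i$ forces $W_i$ from $L^\frown(A,i)$.
Then $i$ forces $W_i$ from $L$, by claiming $A$ first.
\end{proof}

A player \textit{wins} $(s,L)$ if that player forces from $L$ the set of outcomes in which the opponent is at fault.
By Lemma \ref{Det}, if nobody wins $(s,L)$, then each player $j$ forces from $L$ the set of outcomes in which $j$ is not at fault.

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{Bell}]
We define a sentence $\beta$ and, for $i<2$, a translation $A \mapsto A^i$ of modal formulas into sentences.
Let $U_i := T_i+\beta$.
As in the argument of Pour-El and Kripke, the even variables will enumerate the sentences of one theory and the odd variables those of the other.

The definition has two procedures, which use the G\"odel numbers of $\beta$ and of the sentences $A^i$.
These numbers are obtained primitive recursively from an index of the procedures, so the formalized recursion theorem applies.
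Let $L_0$ be the empty record.
Nobody wins $(0,L_0)$.

\medskip
\textsc{Procedure 1} (before the bell).

Stage $s \geq 1$: Start from $L_{s-1}$ and go through $F_s \times \{0,1\}$ in a fixed order.
Append $(A,i)$ whenever $\Box_{U_i,s}A^i$ holds and $A$ has not been listed yet.
Let $L_s$ be the result.
If $\theta$ has a witness $\leq s$ or some player wins $(s,L_s)$, ring the bell and start Procedure 2.
Otherwise pass to Stage $s+1$.

\medskip
\textsc{Procedure 2} (after the bell has rung at Stage $d$).

This is run separately for each $i<2$.
Let $j=1-i$.
\begin{itemize}
\item If $j$ wins $(d,L_d)$, let $s_i := d$, and let $W_i$ be the set of outcomes in which $i$ is at fault.
\item Otherwise let $s_i := d-1$, and let $W_i$ be the set of outcomes in which $j$ is not at fault.
\end{itemize}
In the second case nobody wins $(d-1,L_{d-1})$.
So in both cases $j$ forces $W_i$ from $L_{s_i}$, and $j$ is not at fault in any member of $W_i$.
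Replies below are taken with respect to $s_i$ and $W_i$.

Let $K_i^0$ be the reply of $j$ to $L_{s_i}$.
Suppose that $K_i^t$ is defined.
If some $A \in F_{s_i}$ missing from $K_i^t$ satisfies $\Box_{U_i,t}A^i$, take the least such $A$, and let $K_i^{t+1}$ be the reply of $j$ to $(K_i^t)^\frown(A,i)$.
This reply exists by (b).
If there is no such $A$, let $K_i^{t+1} := K_i^t$.

\medskip
Provably in $\PA$, if the bell rings, the records $K_i^t$ are eventually constant, since their lengths are at most $|F_{s_i}|$.
Let $K_i$ be the limit.
By (a), $j$ secures $W_i$ at $K_i$, and we let $g_i$ be the least strategy that does so.

Let $\beta$ be the $\Sigma_1$ sentence ``the bell rings''.
Clause 1 of the theorem is immediate.
Fix a primitive recursive enumeration $\varphi_0,\varphi_1,\ldots$ of all sentences.
The translation $A \mapsto A^i$ commutes with $\bot$ and $\to$, and is otherwise given as follows.
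\begin{itemize}
\item $(\Box A)^i$ is the sentence ``the bell rings and $A$ occurs in some $K_i^t$''.
\item $p_{2n+i}^i$ is $\varphi_n$.
\item If $l \equiv 1-i \pmod 2$, then $p_l^i$ is
\[
\bigvee_{u \in \{0,1\}^l}\bigl(u^i \land \text{``the bell rings, $l<s_i$, and $g_i(u)=1$''}\bigr),
\]
where $u^i$ is the conjunction stating that $p_k^i$ has the truth value $u(k)$ for each $k<l$.
\end{itemize}

Let $E_i(s,L)$ be the $\Sigma_1$ formula ``the bell rings, $s \leq s_i$, and $L$ is an initial segment of some $K_i^t$''.

\begin{cl}\label{cl:transfer}
$\PA$ proves the following for all $s$-records $L$.
If $U_i$ proves $E_i(s,L)$, and $U_i$ proves $B^i$ for every claim $(B,i)$ in $L$, then $U_i$ proves $A^i$ for every $A$ occurring in $L$.
\end{cl}
\begin{proof}
We work in $\PA$ and use induction along $L$.
It suffices to show, for each claim $(A,j)$ in $L$ with $j=1-i$, that
\[
\PA \vdash E_i(s,L) \land \bigwedge\{B^i \mid B \text{ precedes } A \text{ in } L\} \to A^i.
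\]
We describe a proof, which is obtained primitive recursively from $s$, $L$ and $A$.

Assume the antecedent, and distinguish cases according to the $u \in \{0,1\}^s$ for which $u^i$ holds.
By the definition of the sentences $p_l^i$, the moves of $j$ in $u$ follow $g_i$.
Extend $u$ to a complete play $v \in \{0,1\}^{s_i}$ following $g_i$.
Then $(K_i,v) \in W_i$.
For each $B \in F_s$,
\begin{equation}\label{eq:eval}
B^i \leftrightarrow \text{``$B$ is true in $(K_i,v)$''}.
\end{equation}
Indeed, this holds for variables and boxed formulas by definition, and it is preserved by the connectives.
If $A^i$ failed, then $(A,j)$ would be the first false claim of $K_i$, and $j$ would be at fault in a member of $W_i$.
Hence $A^i$ holds.
\end{proof}

\begin{cl}\label{cl:after}
$\PA+\beta \vdash \forall A \in F_{s_i}\,(A \text{ occurs in } K_i \leftrightarrow \Box_{U_i}A^i)$.
\end{cl}
\begin{proof}
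We work in $\PA+\beta$.
If $A \in F_{s_i}$ and $\Box_{U_i}A^i$, then $A$ occurs in $K_i$, since otherwise the record would grow after reaching its limit.
Conversely, $E_i(s_i,K_i)$ is a true $\Sigma_1$ statement about the numbers $s_i$ and $K_i$, so its numerical instance is provable.
Each claim $(B,i)$ entered $K_i$ because of a $U_i$-proof of $B^i$.
So Claim \ref{cl:transfer} applies to $K_i$.
\end{proof}

\begin{cl}\label{cl:before}
$\PA+\neg\beta \vdash \forall A\,(\Box_{U_0}A^0 \leftrightarrow \Box_{U_1}A^1)$.
\end{cl}
\begin{proof}
We work in $\PA+\neg\beta$.
If one side of the equivalence holds, then $A$ occurs in some $L_s$.
By $\Sigma_1$-completeness, $\PA$ proves that the first $s$ stages produce $L_s$ without ringing the bell.
As $U_i$ contains $\beta$, it proves that the bell rings at some stage $d>s$, and therefore it proves $E_i(s,L_s)$.
Claim \ref{cl:transfer} yields $\Box_{U_i}A^i$ for both values of $i$.
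\end{proof}

\begin{cl}\label{cl:false}
$\beta$ is false.
\end{cl}
\begin{proof}
Suppose that the bell rings at a stage $d \in \omega$.
Since $\theta$ is false, some player $j$ wins $(d,L_d)$.
Let $i=1-j$.
Then $\PA$ proves $\beta$, $s_i=d$, and that $i$ is at fault in every member of $W_i$.

We reason in $\PA$.
Let $v$ list the truth values of $p_0^i,\ldots,p_{d-1}^i$.
This play follows $g_i$, so $K_i$ contains a claim $(A,i)$ that is false in $(K_i,v)$.
We have $\Box_{U_i}A^i$ by construction, and $\neg A^i$ by (\ref{eq:eval}).

As $\beta$ is provable, $\Box_{U_i}$ may be replaced by $\Box_{T_i}$.
We have thus shown
\[
\PA \vdash \neg\bigwedge_{A \in F_d}(\Box_{T_i}A^i \to A^i).
\]
By Proposition \ref{Basic}, this contradicts the infinite height of $T_i$.
\end{proof}

By Claim \ref{cl:false}, $\PA \vdash \beta \to s_i \geq \num{s}$ for each $s \in \omega$.
So Claim \ref{cl:after} gives $U_i \vdash (\Box A)^i \leftrightarrow \Box_{U_i}A^i$ for each modal formula $A$.
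Hence $A \mapsto A^i$ is a homomorphism from the algebra of modal formulas to $\DA_{U_i}$.
It is onto because $p_{2n+i}^i$ is $\varphi_n$.
By Claims \ref{cl:before} and \ref{cl:false}, $U_0 \vdash A^0$ if and only if $U_1 \vdash A^1$, so the two homomorphisms have the same kernel.
Therefore $f(\varphi_n) := p_{2n}^1$ defines a recursive isomorphism.
Clause 2 is Claim \ref{cl:before} for $A = p_{2n}$.
\end{proof}

\section{Provability algebras of $\Sigma_1$-unsound theories}\label{sec:unsound}

Shavrukov \cite{Sha93b} showed that, for a $\Sigma_1$-unsound theory, the height determines which r.e.~algebras embed into the provability algebra.
We show that it determines the algebra itself.
Since the height is an invariant, this proves Clause 2 of Theorem \ref{Main}.

\begin{thm}\label{Unsound}
Consistent $\Sigma_1$-unsound theories of the same height have recursively isomorphic provability algebras.
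\end{thm}
\begin{proof}
Let $T$ and $S$ be two such theories.

\paragraph{Case 1:} The height is infinite. \\
Let $\theta$ be the disjunction of a false $\Sigma_1$ theorem of $T$ and a false $\Sigma_1$ theorem of $S$, and apply Theorem \ref{Bell}.
Both theories prove $\beta$.
Hence $\DA_{T+\beta}=\DA_T$ and $\DA_{S+\beta}=\DA_S$.

\paragraph{Case 2:} The height is a number $n \geq 1$. \\
Let $\lambda_T :\equiv \Box_T^n\bot$.
This $\Sigma_1$ sentence is provable in $T$, and it is false because $T \nvdash \Box_T^{n-1}\bot$.
So $V := \PA+\neg\lambda_T$ is sound, and $V+\Rfn(V)$ is consistent.
By G\"odel's theorem, some false $\Sigma_1$ sentence $\theta$ is consistent with $V+\Rfn(V)$.
Let $U := V+\theta$, and let $T^*$ consist of the common theorems of $T$ and $U$, with
\[
\Box_{T^*}\varphi :\equiv \Box_T\varphi \land \Box_U\varphi.
\]
The theory $T^*$ is $\Sigma_1$-unsound, as it proves $\lambda_T \lor \theta$.
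Its height is infinite, as $V+\Rfn(V)+\theta$ proves $T^*+\Rfn(T^*)$.
Since $U \vdash \neg\lambda_T$, we have $\PA \vdash \lambda_T \to \Box_U\bot$, and for all $\varphi$:
\begin{enumerate}
\item[(i)] $T \vdash \varphi$ if and only if $T^* \vdash \lambda_T \to \varphi$;
\item[(ii)] $\PA+\lambda_T \vdash \Box_{T^*}\varphi \leftrightarrow \Box_T\varphi$.
\end{enumerate}
For $k<n$, the sentence $\Box_T^{k+1}\bot$ implies $\lambda_T$ and hence $\Box_U\bot$.
By induction, it follows that $\PA \vdash \Box_{T^*}^k\bot \leftrightarrow \Box_T^k\bot$ for all $k \leq n$.

Define $\lambda_S$ and $S^*$ likewise.
Case 1 gives a recursive isomorphism $e \colon \DA_{T^*} \to \DA_{S^*}$.
It sends $\Box_{T^*}^n\bot$ to $\Box_{S^*}^n\bot$, that is, $\lambda_T$ to $\lambda_S$.
By (i), $e$ induces an isomorphism between the Lindenbaum algebras of $T$ and $S$.
By (ii), the induced map respects the operators.
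\end{proof}

\section{Provability algebras of $\Sigma_1$-sound theories}\label{sec:sound}

Throughout this section, $T$ and $S$ are $\Sigma_1$-sound theories.
The first subsection describes arbitrary isomorphisms, the second derives the coherence conditions, and the third proves the converse.
The last subsection contains some consequences.

\subsection{Isomorphisms fix $\B$ modulo a true $\Pi_1$ sentence}

\setcounter{cl}{0}

\begin{thm}\label{Rigid}
For every isomorphism $e \colon \DA_T \to \DA_S$, there is a true $\Pi_1$ sentence $\pi$ such that $e$ induces an isomorphism $\DA_{T+\pi} \to \DA_{S+\pi}$ and $S+\pi \vdash e(\gamma) \leftrightarrow \gamma$ for all $\gamma \in \B$.
\end{thm}
\begin{proof}
The map $e$ need not be recursive.
We first obtain an effective approximation of it by coding all $\Sigma_1$ sentences into one element.
Coding by heights in this way is a device of Shavrukov \cite{Sha93a}.

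\begin{cl}\label{cl:plus}
There is a primitive recursive map $\sigma \mapsto \sigma^+$ on $\Sigma_1$ sentences such that $S \vdash e(\sigma) \to \sigma^+$, and $\sigma$ is true whenever $\sigma^+$ is true.
\end{cl}
\begin{proof}
Let $h_n^T :\equiv \Box_T^{n+1}\bot \land \neg\Box_T^n\bot$, and define $h_n^S$ likewise.
By L\"ob's theorem and infinite height, $T+h_n^T$ is consistent.
Let $H(x)$ say that $x$ is the least number for which $\Box_T^x\bot$ is $T$-provable.
Then $\PA \vdash h_n^T \to \forall x(H(x) \leftrightarrow x=\num{n})$.

Enumerate the $\Sigma_1$ sentences as $\sigma_0,\sigma_1,\ldots$ in increasing order, and choose a formula $\rho(x)$ such that, for all $n$,
\[
\PA \vdash \rho(\num{n}) \leftrightarrow \bigl(\sigma_n \preccurlyeq \Box_{T+h_n^T}\,\rho(\num{n})\bigr).
\]
Let $\alpha :\equiv \exists x(H(x) \land \rho(x))$.
Under $h_n^T$, this sentence is equivalent to $\rho(\num{n})$.
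By Fact \ref{FGH}, $\PA \vdash \sigma_n \to \Box_T(h_n^T \to \alpha)$, and $T \vdash h_n^T \to \alpha$ only if $\sigma_n$ is true.

Put $\sigma_n^+ :\equiv \Box_S(h_n^S \to e(\alpha))$, which involves only one value of $e$.
Applying $e$, we get $S \vdash e(\sigma_n) \to \sigma_n^+$.
If $\sigma_n^+$ is true, then $S \vdash h_n^S \to e(\alpha)$, so $T \vdash h_n^T \to \alpha$, and $\sigma_n$ is true.
\end{proof}

\begin{cl}\label{cl:half}
There is a true $\Pi_1$ sentence $\pi_1$ such that $S+\pi_1 \vdash e(\sigma) \to \sigma$ for all $\Sigma_1$ sentences $\sigma$.
\end{cl}
\begin{proof}
From $\sigma$ we find, primitive recursively, a $\Sigma_1$ sentence $\sigma^\circ$ with
\[
\PA \vdash \sigma^\circ \leftrightarrow \bigl(\sigma \prec (\sigma^\circ)^+\bigr).
\]
Let $\tau$ be the $\Sigma_1$ sentence ``$(\sigma^\circ)^+ \preccurlyeq \sigma$ holds for some $\Sigma_1$ sentence $\sigma$''.
If $(\sigma^\circ)^+$ is true, then so is $\sigma^\circ$, and hence $\sigma \prec (\sigma^\circ)^+$.
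Therefore $\tau$ is false, and so is $\tau^+$.

By witness comparison, $\PA$ proves $\sigma \to \sigma^\circ \lor \tau$ and $(\sigma^\circ)^+ \to \sigma \lor \tau$ for each $\sigma$.
Applying $e$ and Claim \ref{cl:plus} to the former, we get $S \vdash e(\sigma) \to (\sigma^\circ)^+ \lor \tau^+$.
Together with the latter, this shows that $\pi_1 :\equiv \neg\tau \land \neg\tau^+$ is as required.
\end{proof}

In the same way, there is a true $\Pi_1$ sentence $\pi_2$ with $T+\pi_2 \vdash e^{-1}(\sigma) \to \sigma$ for all $\Sigma_1$ sentences $\sigma$.
Applying $e$ gives $S \vdash \sigma \to e(\sigma) \lor e(\neg\pi_2)$.
By Claim \ref{cl:half}, $S+\pi_1 \vdash e(\neg\pi_2) \to \neg\pi_2$.
So, for $\pi :\equiv \pi_1 \land \pi_2$, the theory $S+\pi$ proves $e(\sigma) \leftrightarrow \sigma$.
Taking Boolean combinations, and arguing symmetrically for $e^{-1}$, we obtain for all $\gamma \in \B$
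\[
S+\pi \vdash e(\gamma) \leftrightarrow \gamma
\quad\text{and}\quad
T+\pi \vdash e^{-1}(\gamma) \leftrightarrow \gamma.
\]
In particular, $S \vdash \pi \to e(\pi)$ and $T \vdash \pi \to e^{-1}(\pi)$.
Hence $S \vdash e(\pi) \leftrightarrow \pi$.
It follows that $T+\pi \vdash \varphi$ if and only if $S+\pi \vdash e(\varphi)$, and that $e$ sends $\Box_T(\pi \to \varphi)$ to $\Box_S(\pi \to e(\varphi))$.
\end{proof}

\subsection{Isomorphism implies coherence}

Theorem \ref{Rigid} and the next theorem, applied to $T+\pi$ and $S+\pi$, give Clause 4 and the forward implication of Clause 3 of Theorem \ref{Main}.

\begin{thm}\label{Nec}
Let $e \colon \DA_T \to \DA_S$ be an isomorphism with $S \vdash e(\gamma) \leftrightarrow \gamma$ for all $\gamma \in \B$.
\begin{enumerate}
\item $T$ and $S$ have the same theorems in $\B$, and both prove $\Box_T\gamma \leftrightarrow \Box_S\gamma$ for each $\gamma \in \B$.
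\item $T$ and $S$ are weakly coherent.
\item If $e$ is recursive, then $T$ and $S$ are locally coherent.
\end{enumerate}
\end{thm}
\begin{proof}
1. The first assertion is immediate.
Since $e$ fixes $\Box_T\varphi$, the theory $S$ proves
\begin{equation}\label{eq:box}
\Box_T\varphi \leftrightarrow \Box_S e(\varphi)
\end{equation}
for every sentence $\varphi$.
This equivalence is in $\B$, so $T$ proves it as well.
Taking $\varphi = \gamma$ gives the second assertion.

2. For a $\Sigma_1$ formula $\delta(x)$ and $\gamma \in \B$, put
\begin{align*}
\chi_\delta^T &:\equiv \forall x\bigl(\delta(x) \to \forall y \in \B\,(y<x \land \Box_{T,x}\,y \to \True_{\B}(y))\bigr), \\
\eta_{\delta,\gamma}^T &:\equiv \exists x\bigl(\delta(x) \land \gn{\gamma}<x \land \Box_{T,x}\gamma\bigr) \to \gamma.
\end{align*}
Define $\chi_\delta^S$ and $\eta_{\delta,\gamma}^S$ likewise.
We have $\PA \vdash \chi_\delta^T \to \eta_{\delta,\gamma}^T$ and $\eta_{\delta,\gamma}^T \in \B$, and the same holds for $S$.
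Therefore
\begin{equation}\label{eq:eta}
S \vdash e(\chi_\delta^T) \to \eta_{\delta,\gamma}^T
\quad\text{and}\quad
T \vdash e^{-1}(\chi_\delta^S) \to \eta_{\delta,\gamma}^S.
\end{equation}
Let $m_\delta(x)$ be the largest $n \leq x$ such that, for all $\gamma \in \B$ below $n$, the two implications in (\ref{eq:eta}) satisfy $\Box_{S,x}$ and $\Box_{T,x}$, respectively.
This is a pace.

Now let $\delta$ be a description.
We reason in either of $T$ and $S$.
Suppose that $\delta(x)$ holds, $\gamma<m_\delta(x)$, and $\Box_{T,x}\gamma$.
Then $\PA$ proves that $x$ is the only number satisfying $\delta$.
So $\chi_\delta^T$ is provably equivalent to a finite conjunction of theorems of $T$, and $\Box_T\chi_\delta^T$ holds.
By (\ref{eq:box}), we have $\Box_S e(\chi_\delta^T)$.
By the definition of $m_\delta$, we get $\Box_S\eta_{\delta,\gamma}^T$.
The antecedent of $\eta_{\delta,\gamma}^T$ is a true $\Sigma_1$ sentence, hence provable, and so $\Box_S\gamma$ holds.
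The case $\Box_{S,x}\gamma$ is symmetric.
Thus the theories agree at $\delta$ with pace $m_\delta$.

3. Let $m(x)$ be the largest $n \leq x$ such that, for all $\Sigma_1$ formulas $\delta<n$, the computations of $e(\chi_\delta^T)$ and $e^{-1}(\chi_\delta^S)$ halt within $x$ steps and $m_\delta(x) \geq n$.
This is again a pace.
Fix a description $\delta$, reason in either theory, and suppose that $\delta(x)$ holds.
If $\delta<m(x)$, then $m(x) \leq m_\delta(x)$, and $\Agr_m^{T,S}(x)$ follows from the proof of Clause 2.
If $m(x) \leq \delta$, then $\Agr_m^{T,S}(x)$ concerns only the finitely many standard sentences below $\delta$, and it follows from Clause 1.
\end{proof}

\subsection{Coherence implies isomorphism}

If $T+\pi$ and $S+\pi$ are locally coherent, the two results of this subsection give recursive isomorphisms
\[
\DA_T \cong \DA_{T+\pi} \cong \DA_{S+\pi} \cong \DA_S.
\]
This will complete the proof of Theorem \ref{Main}.

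\begin{prop}\label{Glue}
For each true $\Pi_1$ sentence $\pi$, the algebras $\DA_T$ and $\DA_{T+\pi}$ are recursively isomorphic.
\end{prop}
\begin{proof}
Let $U := T+\pi$.
Apply Theorem \ref{Bell} to $T$, $U$ and $\theta :\equiv \neg\pi$, and put
\[
e(\varphi) :\equiv (\neg\beta \land \varphi) \lor (\beta \land f(\varphi)).
\]
Since $\PA \vdash \neg\beta \to \pi$, the theories $T+\neg\beta$ and $U+\neg\beta$ have the same theorems.
So $e$ is an isomorphism of Boolean algebras.
We prove $e(\Box_T\varphi) \leftrightarrow \Box_U e(\varphi)$ in $U$ by cases.

Under $\neg\beta$, the sentence $e(\Box_T\varphi)$ is equivalent to $\Box_T\varphi$, and
\begin{align*}
\Box_T\varphi &\leftrightarrow \Box_T(\neg\beta \to \varphi) \land \Box_{T+\beta}\varphi \\
&\leftrightarrow \Box_U(\neg\beta \to \varphi) \land \Box_{U+\beta}f(\varphi)
\leftrightarrow \Box_U e(\varphi),
\end{align*}
where the second step uses Clause 2 of Theorem \ref{Bell}.

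Under $\beta$, we have $\Box_T\beta$ and $\Box_U\beta$.
Hence $T+\beta \vdash \Box_T\varphi \leftrightarrow \Box_{T+\beta}\varphi$, and $U+\beta$ proves
\[
e(\Box_T\varphi) \leftrightarrow f(\Box_{T+\beta}\varphi) \leftrightarrow \Box_{U+\beta}f(\varphi) \leftrightarrow \Box_U e(\varphi). \qedhere
\]
\end{proof}

The next theorem is a local version of Shavrukov's isomorphism theorem \cite{Sha97a}.
The fixed point in its proof belongs to a family familiar from the theory of partially conservative sentences \cite{Gua79,Lin03}.

\setcounter{cl}{0}

\begin{thm}\label{Suf}
If $T$ and $S$ are locally coherent, then $\DA_T$ and $\DA_S$ are recursively isomorphic.
\end{thm}
\begin{proof}
Let $C$ be the set of common theorems of $T$ and $S$.
For theories $P$ and $Q$, write $P \sim_m Q$ if $C \vdash \forall x(\delta(x) \to \Agr_m^{P,Q}(x))$ for all descriptions $\delta$.
This relation is symmetric, and $T \sim_m S$ for some pace $m$.
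If $P \sim_m Q$, then:
\begin{enumerate}
\item[(R1)] $C \vdash \Box_P\gamma \leftrightarrow \Box_Q\gamma$ for each $\gamma \in \B$;
\item[(R2)] $C \vdash \forall x(\delta(x) \to \Agr_m^{P,Q}(g(x)))$ for each description $\delta$ and each $\PA$-provably recursive function $g$.
\end{enumerate}
For (R1), use the description of the least $x$ with $\gamma<m(x)$ and $\Box_{P,x}\gamma \lor \Box_{Q,x}\gamma$.
For (R2), use the description $\exists z(\delta(z) \land g(z)=x)$.

\begin{cl}\label{cl:split}
If $P \sim_m Q$, then from $P$, $Q$, $m$ and a sentence $\chi$ we can compute a sentence $\xi$ and a pace $m'$ such that $P+\chi \sim_{m'} Q+\xi$ and $P+\neg\chi \sim_{m'} Q+\neg\xi$.
\end{cl}
\begin{proof}
Choose a nondecreasing primitive recursive function $b$ with $b(0)=0$ such that, provably in $\PA$, the sentences $\gamma \lor \gamma'$ and $\bigwedge X \to \gamma$ are below $b(n)$ whenever $\gamma$, $\gamma'$ and all members of the set $X$ are sentences below $n$.
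Let $m'(x)$ be the largest $n \leq x$ with $b(n) \leq m(x)$.

Write $\chi_1,\chi_0,\xi_1,\xi_0$ for $\chi,\neg\chi,\xi,\neg\xi$, respectively.
An \textit{item} is a triple $(\gamma,\mathsf{P},a)$ or $(\gamma,\mathsf{Q},a)$ with $\gamma \in \B$ and $a<2$.
The former is \textit{listed by $x$} if $\gamma<m'(x)$ and $\Box_{P+\chi_a,x}\gamma$.
The latter is listed by $x$ if $\gamma<m'(x)$ and $\Box_{Q+\xi_a,x}\gamma$.
Listed items are ordered by the time at which they are first listed, with ties broken by G\"odel number.
An item is \textit{false} if its sentence is false according to $\True_{\B}$.
By the Fixed Point Lemma, let $\xi$ say:
\begin{quote}
there is a first false listed item, and it has the form $(\gamma,\mathsf{P},0)$ or $(\gamma,\mathsf{Q},1)$.
\end{quote}

We work in $\PA$ and fix $x$.
Let $X_a$ be the set of $\gamma$ such that $(\gamma,\mathsf{P},a)$ is listed by $x$, and let $Y_a$ be the set of $\gamma$ such that $(\gamma,\mathsf{Q},a)$ is listed by $x$.
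The finite list up to time $x$ is verifiable in $\PA$.
Under $\xi_a$, a first false item must have the form $(\gamma',\mathsf{P},1-a)$ or $(\gamma',\mathsf{Q},a)$.
Since $Q+\xi_a$ proves every member of $Y_a$, it excludes the second form for items listed by $x$.
Consequently, for each $a<2$,
\begin{equation}\label{eq:key}
Q+\xi_a \vdash \neg\gamma \to \neg\bigwedge X_{1-a}
\quad\text{for every $\gamma$ in an item listed by $x$.}
\end{equation}
We now have the following.
\begin{enumerate}
\item[(i)] $P \vdash \gamma \lor \gamma'$ for all $\gamma \in X_0$ and $\gamma' \in X_1$, by cases on $\chi$.
\item[(ii)] $Q \vdash \bigwedge X_a \to \gamma$ for all $\gamma \in Y_a$.
Indeed, $Q+\xi_a$ proves $\gamma$, while $Q+\xi_{1-a}$ proves the implication by (\ref{eq:key}).
\end{enumerate}
There are finitely many such sentences, and they are members of $\B$ below $m(x)$.
Let $g(x)$ be the least $y \geq x$ such that those in (i) satisfy $\Box_{P,y}$ and those in (ii) satisfy $\Box_{Q,y}$.
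Our argument shows that $g$ is provably total.

Assume $\Agr_m^{P,Q}(g(x))$.
Then both $P$ and $Q$ prove all the sentences in (i) and (ii).
If $\gamma \in Y_a$, then $P+\chi_a \vdash \gamma$ by (ii), because $P+\chi_a \vdash \bigwedge X_a$.
If $\gamma \in X_a$, then $Q \vdash \gamma \lor \bigwedge X_{1-a}$ by (i), and so $Q+\xi_a \vdash \gamma$ by (\ref{eq:key}).
We have shown that, for both $a$,
\[
\PA \vdash \forall x\bigl(\Agr_m^{P,Q}(g(x)) \to \Agr_{m'}^{P+\chi_a,\,Q+\xi_a}(x)\bigr).
\]
The claim follows by (R2).
\end{proof}

Let $\varphi_0,\varphi_1,\ldots$ be a recursive enumeration of all sentences.
We attach to each finite binary string $w$ theories $T_w$, $S_w$ and a pace $m_w$ with $T_w \sim_{m_w} S_w$, starting from $T$, $S$ and $m$.
If $w$ has length $2n$, we apply Claim \ref{cl:split} to $P=T_w$, $Q=S_w$ and $\chi=\varphi_n$.
If $w$ has length $2n+1$, we apply it to $P=S_w$, $Q=T_w$ and $\chi=\varphi_n$.
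The two resulting pairs of theories are attached to $w0$ and $w1$.

Let $\mu_w$ and $\nu_w$ be the conjunctions of the sentences added to $T$ and to $S$ along $w$.
For each length, the sentences $\mu_w$ are mutually exclusive and exhaustive, and $\mu_w$ is equivalent to $\mu_{w0} \lor \mu_{w1}$.
Every sentence is effectively equivalent to a disjunction of sentences $\mu_w$ with $w$ of a common length.
The same holds for the sentences $\nu_w$.
Define
\[
e\Bigl(\bigvee_{w \in Z}\mu_w\Bigr) :\equiv \bigvee_{w \in Z}\nu_w
\]
for sets $Z$ of strings of a common length.
By (R1), $C \vdash \Box_T(\mu_w \to \gamma) \leftrightarrow \Box_S(\nu_w \to \gamma)$ for all $\gamma \in \B$.
These equivalences are true, being theorems of $T$ in $\B$.
Taking $\gamma=\bot$, we see that $T \vdash \neg\mu_w$ if and only if $S \vdash \neg\nu_w$.
Hence $e$ is a well-defined recursive isomorphism of Boolean algebras.
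Taking conjunctions over $w \in Z$, we see that
\begin{equation}\label{eq:final}
\Box_T(\varphi \to \gamma) \leftrightarrow \Box_S(e(\varphi) \to \gamma)
\end{equation}
is true and provable in $C$, for every sentence $\varphi$ and every $\gamma \in \B$.

With $\varphi=\gamma$, the truth of (\ref{eq:final}) gives $S \vdash e(\gamma) \to \gamma$.
The same applies to $\neg\gamma$, so $S \vdash e(\gamma) \leftrightarrow \gamma$.
With $\neg\varphi$ and $\bot$ in place of $\varphi$ and $\gamma$, the provability of (\ref{eq:final}) gives $S \vdash \Box_T\varphi \leftrightarrow \Box_S e(\varphi)$.
As $\Box_T\varphi \in \B$, we conclude that $S \vdash e(\Box_T\varphi) \leftrightarrow \Box_S e(\varphi)$.
\end{proof}

\subsection{Consequences and a remaining problem}

Our necessary condition gives short proofs of non-isomorphism, without any estimate of growth rates.
The first clause below should be compared with \cite{Sha93a}, where uniform reflection is used.
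The second contains the pair $\Box_T$, $\Box_T\Box_T$ of \cite{Kol24}.
We make no claim here about elementary equivalence or epimorphisms, which are treated in \cite{Sha97b,Kol24}.

\begin{cor}\leavevmode
\begin{enumerate}
\item If $S \vdash \Rfn_{\Sigma_1}(T)$, then $\DA_T$ and $\DA_S$ are not isomorphic.
\item The algebras obtained by equipping the Lindenbaum algebra of $T$ with $\Box_T^n$, for $n \geq 1$, are pairwise non-isomorphic.
\end{enumerate}
\end{cor}
\begin{proof}
In each case, suppose that there is an isomorphism.
Take $\pi$ from Theorem \ref{Rigid}, and let $\sigma$ be the false $\Sigma_1$ sentence $\neg\pi$.
We use Clause 1 of Theorem \ref{Nec}.

1. We get $T+\pi \vdash \Box_T\sigma \to \sigma$, and hence $T \vdash \Box_T\sigma \to \sigma$.
By L\"ob's theorem $T \vdash \sigma$, contrary to $\Sigma_1$-soundness.

2. Since $T$ is $\Sigma_1$-sound, each $\Box_T^n$ meets our requirements on provability predicates.
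Suppose that the algebras for $n<k$ are isomorphic.
Taking $\gamma=\bot$, we get $T+\pi \vdash \Box_T^k\sigma \to \Box_T^n\sigma$.
Also $\sigma$ implies $\Box_T^n\sigma$, and $\Box_T^{n+1}\sigma$ implies $\Box_T^k\sigma$.
Thus $T \vdash \Box_T^{n+1}\sigma \to \Box_T^n\sigma$, and L\"ob's theorem gives $T \vdash \Box_T^n\sigma$.
By $\Sigma_1$-soundness $\sigma$ is true, a contradiction.
\end{proof}

The second clause shows that local coherence cannot be replaced in Theorem \ref{Main} by any condition on the sets of theorems alone.

In the proof of Theorem \ref{Nec}, recursiveness of the isomorphism was used only to merge the paces $m_\delta$ into one.
We do not know whether this can be done in general.

\begin{prob}
If two $\Sigma_1$-sound theories have isomorphic provability algebras, must these algebras be recursively isomorphic?
\end{prob}

\end{document}
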